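\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thmspecial}{Theorem}
\newtheorem{corspecial}[thmspecial]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}[1]{\left\|#1\right\|_{\mathrm{HS}}}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Operator Norm and Schatten Norm Approximations of Wreath Products}
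\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes and Sale proved that soficity, hyperlinearity, linear soficity and weak soficity pass from $G$ to $G\wr H$ when $H$ is sofic. We treat the other standard metric approximations, those by unitary groups with the operator norm or an unnormalized Schatten $p$--norm.

We show that the groups approximable in the $p$--norm are closed under wreath products if and only if $p=\infty$. For every $p$ we identify the acting groups $H$ for which permanence holds. For finite $p$ it can fail completely: there is a solvable group $H$, approximable in all of these norms, such that $G\wr H$ is not approximable for any non-trivial $G$.
\end{abstract}

\maketitle

\section{Introduction}

A metric approximation models finite pieces of a group inside groups with bi-invariant metrics. Different choices of model give the sofic, hyperlinear, linear sofic and weakly sofic groups. We consider unitary groups with the unnormalized Schatten $p$--norm, $1\le p\le\infty$, and call the resulting groups \emph{$p$--approximable}. For $p=\infty$, the operator norm, these are the \emph{MF groups} of Carri\'on, Dadarlat and Eckhardt \cite{CDE}. For $p=2$ they are the Frobenius approximable groups of De Chiffre, Glebsky, Lubotzky and Thom \cite{DGLT}. For each finite $p$ there are groups that are not $p$--approximable \cite{DGLT,LO,BDL}.

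Hayes and Sale \cite{HS} showed that if $H$ is sofic, and $G$ is sofic, hyperlinear, linear sofic or weakly sofic, then the restricted wreath product $G\wr H$ has the same property as $G$. Holt and Rees \cite{HR} have related results. The theorem has been extended to verbal wreath products by Brude and Sasyk \cite{BS}, to sofic actions by Gao, Kunnawalkam Elayavalli and Patchell \cite{GKP}, and to halo products by Alekseev and Bradford \cite{AB}. These constructions model $H$ by permutations and discard a small proportion of the points. The norms considered here do not allow that, since an error on one coordinate is already large.

In the operator norm, Dadarlat \cite{Dad} observed that $G\wr H$ is quasidiagonal if $G$ is quasidiagonal and $H$ is amenable. Gao, Kunnawalkam Elayavalli and Mj \cite{GKM} obtain MF Bernoulli crossed products for actions of exact groups with separable stabilizers. For the regular action, separability says that $H$ is residually finite. Our first result needs only the necessary hypothesis on $H$. All groups and sets are countable.

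\begin{thmspecial}\label{T:MF}
If $G$ and $H$ are MF groups, then $G\wr H$ is MF. So is the permutational wreath product $G\wr_\Omega H$, for any action of $H$ on a set $\Omega$ with amenable stabilizers.
\end{thmspecial}

This has a consequence for reduced $C^*$--algebras. For amenable lamps it removes the residual finiteness required in \cite{GKM}.

\begin{corspecial}\label{C:reduced}
Let $G$ be amenable and let $H$ be an exact group such that $C^*_r(H)$ is an MF algebra. If $H$ acts on $\Omega$ with amenable stabilizers, then $C^*_r(G\wr_\Omega H)$ is an MF algebra.
\end{corspecial}

For general $p$ the soficity of $H$ is replaced by the following condition. We call $H$ \emph{$p$--regular} if it has almost multiplicative maps in the $p$--norm which move some unit vector to almost orthogonal positions (Definition \ref{D:regular}). Groups that are locally embeddable into finite groups (LEF) are $p$--regular, and so are some that are not (Remark \ref{R:nonLEF}). The next theorem is in the spirit of Gruenberg's description of residually finite wreath products \cite{Gru}.

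\begin{thmspecial}\label{T:criterion}
Let $1\le p\le\infty$ and let $G,H$ be groups.
\begin{enumerate}[(i)]
\item If $G$ is $p$--approximable and $H$ is $p$--regular, then $G\wr H$ is $p$--approximable.\label{I:suff}
\item Suppose that the derived subgroup $G'$ is not a torsion-free abelian group. If $G\wr H$ is $p$--approximable, then $G$ is $p$--approximable and $H$ is $p$--regular.\label{I:nec}
\end{enumerate}
In particular, $G\wr H$ is $p$--approximable for every $p$--approximable $G$ if and only if $H$ is $p$--regular.
\end{thmspecial}

Part \eqref{I:nec} covers every non-metabelian group and every finite non-abelian group. For finite $p$ and a fixed $G$ with $G'$ torsion-free abelian, we do not obtain an exact criterion. Our last theorem, however, applies to all non-trivial $G$.

\begin{thmspecial}\label{T:counter}
There is a $4$--generated solvable group $H$ of derived length three such that:
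\begin{enumerate}[(i)]
\item $H$ is $p$--approximable for every $1\le p\le\infty$;
\item for $1\le p<\infty$ and every non-trivial group $G$, the group $G\wr H$ is not $p$--approximable.
\end{enumerate}
Hence the $p$--approximable groups are closed under wreath products if and only if $p=\infty$.
\end{thmspecial}

So the Hayes--Sale theorem fails for every finite $p$, even when $H$ is both sofic and $p$--approximable and $G=\Z/2$. The derived length is the least possible. Indeed, finitely generated metabelian groups are residually finite \cite{Hall}, so metabelian groups are $p$--regular.

The difference between $p=\infty$ and $p<\infty$ comes from tensor powers. They preserve almost multiplicativity in the operator norm, and this makes every MF group $\infty$--regular. For finite $p$ they multiply errors by a power of the dimension. The group in Theorem \ref{T:counter} has infinitely many commuting involutions, each of which can be sent to $-1$, but only boundedly many at once. We prove this by a lower bound on dimension, following a scheme of Slofstra \cite{Slo} that is developed further in \cite{DM}.

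Section \ref{S:prelim} contains the definitions and two lemmas on regularity. The approximations of wreath products are built in Section \ref{S:construction}. In Section \ref{S:apps} we deduce Theorem \ref{T:MF} and Corollary \ref{C:reduced}, and prove the converse in Theorem \ref{T:criterion}. Section \ref{S:counter} proves Theorem \ref{T:counter}.

\section{Preliminaries}\label{S:prelim}

\begin{notation}
The singular values of $A\in M_k(\C)$ are $s_1(A)\ge\dots\ge s_k(A)$, and $\|A\|_p$ is their $\ell^p$--norm. We write $\hs{A}=k^{-1/2}\|A\|_2$, and $\tr$ for the normalized trace. Brackets always denote the additive commutator $[A,B]=AB-BA$. We fix a non-principal ultrafilter $\uf$ on $\N$, and ``most $n$'' means all $n$ in some member of $\uf$.
\end{notation}

\begin{defn}
Let $F$ be a finite subset of a group $G$. A map $\theta\colon G\to\calU(k)$ is \emph{$(F,\eps)$--multiplicative} if $\theta(1)=1$ and $\|\theta(g)\theta(h)-\theta(gh)\|_p<\eps$ for all $g,h\in F$. Given $c\colon G\setminus\{1\}\to(0,\infty)$, it is \emph{$(F,c)$--injective} if $\|\theta(g)-1\|_p\ge c(g)$ for all $g\in F\setminus\{1\}$.

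The group $G$ is \emph{$p$--approximable} if there is a function $c$ such that, for all $F$ and $\eps>0$, some $\theta$ has both properties.
\end{defn}

\begin{defn}\label{D:regular}
A group $H$ is \emph{$p$--regular} if, for every finite $F\subseteq H$ and $\eps>0$, there are an $(F,\eps)$--multiplicative map $\sigma\colon H\to\calU(k)$ and a unit vector $\xi\in\C^k$ with
\[|\langle\sigma(h)\xi,\xi\rangle|<\eps\quad\text{for all }h\in F\setminus\{1\}.\]
\end{defn}

A $p$--regular group is $p$--approximable. The regular representations of finite groups show that LEF groups are $p$--regular.

Given integers $k_n$, let $\mathcal B$ be the algebra of sequences $A_n\in M_{k_n}(\C)$ that are bounded in the operator norm. Put
\[I_p=\{(A_n)\in\mathcal B:\lim\nolimits_\uf\|A_n\|_p=0\},\qquad \calQ_p=\mathcal B/I_p.\]
An \emph{asymptotic representation} of $G$ is a sequence of maps $\varphi_n\colon G\to\calU(k_n)$, with $\varphi_n(1)=1$, that induces a homomorphism $\varphi$ into the unitary group of $\calQ_p$. A group is $p$--approximable exactly when it has one with $\varphi$ injective. A separable $C^*$--algebra is \emph{MF} if it embeds in some $\calQ_\infty$.

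The group $G\wr_\Omega H$ is $\big(\bigoplus_\Omega G\big)\rtimes H$, where $h$ acts by $\alpha_h(g)_x=g_{h^{-1}x}$. The case $\Omega=H$ gives $G\wr H$. There we identify $G$ with its copy at $1\in H$.

The first lemma is a version of the usual amplification for MF groups (compare \cite{Kor}).

\begin{lem}\label{L:amplify}
Every MF group is $\infty$--regular.
\end{lem}

\begin{proof}
Fix $F$ and $\eps$, and let $\sigma$ be $(F,c)$--injective. For $h\in F\setminus\{1\}$, take a unit eigenvector $v_h$ of $\sigma(h)$ whose eigenvalue satisfies $|\lambda_h-1|\ge c(h)$. Put $\sigma'=\sigma\oplus1$ and $\xi_h=(v_h\oplus1)/\sqrt2$. Then
\[|\langle\sigma'(h)\xi_h,\xi_h\rangle|=|1+\lambda_h|/2\le(1-c(h)^2/4)^{1/2}.\]
Choose $m$ so that the $m$th powers of these bounds are less than $\eps$. The vector $\bigotimes_h\xi_h^{\otimes m}$ is then as required for the corresponding tensor power of $\sigma'$. There are at most $m|F|$ tensor factors, a number independent of $\sigma$. So it suffices to take $\sigma$ to be $(F,\eps/m|F|)$--multiplicative.
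\end{proof}

Failure of regularity can be expressed as an operator inequality.

\begin{lem}\label{L:positive}
Suppose that $H$ is not $p$--regular, and let $(\sigma_n)$ be an asymptotic representation of $H$. There are a finite set $F\subseteq H\setminus\{1\}$ and scalars $f_h$ such that, for most $n$, the matrices $U_h=\sigma_n(h)$ satisfy
\begin{equation}\label{E:positive}
\rea\sum_{h\in F}f_hU_h\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Let Definition \ref{D:regular} fail for $F_1$ and $\eps$, and put $F=F_1\setminus\{1\}$. Let $S_n\subseteq\C^F$ be the convex hull of the points $(\langle\sigma_n(h)\xi,\xi\rangle)_{h\in F}$, for unit vectors $\xi$. By Carath\'eodory's theorem, every point of $S_n$ comes from one unit vector for the direct sum of $2|F|+1$ copies of $\sigma_n$. This sum is $(F_1,\eps)$--multiplicative for most $n$, so $S_n$ misses the open polydisc of radius $\eps$ about $0$.

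Separating the two convex sets gives $f^{(n)}\in\C^F$, of $\ell^1$--norm one, with $\rea\sum_h f^{(n)}_h\sigma_n(h)\ge\eps$. Take $f=(2/\eps)\lim_\uf f^{(n)}$.
\end{proof}

\section{Construction of the Approximation}\label{S:construction}

\subsection{Some intuition}
The group $G\wr H$ acts on $\ell^2(H)\otimes V$ for any representation $V$ of $G$: the lamp at $x$ acts on $\delta_x\otimes V$ and fixes the other summands. Each lamp occupies a very small part of the space. A normalized metric would not see it, but an unnormalized norm sees it in full. To imitate this action we only need finitely many orthonormal vectors that $H$ moves as it moves the $\delta_x$. We need no information about the rest of the space.

\subsection{The construction}
We begin by finding the vectors.

\begin{lem}\label{L:frame}
Let $H$ be $p$--regular and act on $\Omega$ with amenable stabilizers. Let $F\subseteq H$ and $E\subseteq\Omega$ be finite and let $\eps>0$. There are an $(F,\eps)$--multiplicative map $\sigma$ and orthonormal vectors $\xi_x$, $x\in E$, such that
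\[\|\sigma(h)\xi_x-\xi_{hx}\|<\eps\quad\text{whenever }h\in F\text{ and }x,hx\in E.\]
\end{lem}

\begin{proof}
First let $\Omega=H$. Apply Definition \ref{D:regular} with larger and larger sets and with errors tending to zero. The Gram matrix of the vectors $\sigma(x)\xi$, $x\in E$, tends to the identity. Orthonormalization therefore moves them by an amount tending to zero, which proves this case.

Next let $\Omega=H/K$ with $K$ amenable, and choose coset representatives $g_x$. Take a F\o lner set $\Phi\subseteq K$ that is almost invariant under left multiplication by the finitely many relevant elements $g_{hx}^{-1}hg_x\in K$. Apply the first case to a set containing all $g_x\Phi$ and $hg_x\Phi$, with an error much smaller than $\eps/|\Phi|$. The vectors $|\Phi|^{-1/2}\sum_{k\in\Phi}\xi_{g_xk}$ are as required.

In general $E$ meets finitely many orbits, and we take a direct sum over them.
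\end{proof}

\begin{prop}\label{P:construction}
Let $G$ be $p$--approximable. Let $H$ be $p$--regular and act on $\Omega$ with amenable stabilizers. Then $G\wr_\Omega H$ is $p$--approximable.
\end{prop}

\begin{proof}
Enlarging $\Omega$, we may assume that it has a point $x_0$ with trivial stabilizer. Let $F\subseteq G\wr_\Omega H$ be a finite set containing $1$, and let $F_H$ be its projection to $H$. Let $F_G$ be the set of coordinates of those $g$ with $(g,h)\in F$ for some $h$, together with $1$. Let $E\subseteq\Omega$ be a finite set containing $F_Hx_0$ and the $F_H$--translates of the supports of these $g$.

Take $\theta\colon G\to\calU(d)$ that is $(F_G,\eps')$--multiplicative and $(F_G,c)$--injective. Then take $\sigma$ and $\xi_x$ from Lemma \ref{L:frame} for $F_H$, $E$ and $\eps''$. Let $q_x$ be the projection onto $\C\xi_x$, and define unitaries
\[\Lambda(g)=1+\sum_{x\in E}q_x\otimes(\theta(g_x)-1),\qquad S_h=\sigma(h)\otimes1,\qquad\Theta(g,h)=\Lambda(g)S_h .\]

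Let $(g,h),(g',h')\in F$. For $x$ in the support of $g'$ we have $\|\sigma(h)q_x\sigma(h)^*-q_{hx}\|_1\le2\eps''$. Hence
\begin{align*}
\|S_h\Lambda(g')S_h^*-\Lambda(\alpha_h(g'))\|_p&\le4|E|d\eps'',\\
\|\Lambda(g)\Lambda(\alpha_h(g'))-\Lambda(g\alpha_h(g'))\|_p&\le|E|\eps',\\
\|S_hS_{h'}-S_{hh'}\|_p&\le d\eps''.
\end{align*}
We choose $\eps'$ first, which fixes $d$, and $\eps''$ afterwards. In this way $\Theta$ is $(F,\eps)$--multiplicative for any given $\eps$.

If $(g,1)\in F\setminus\{1\}$, then $\|\Theta(g,1)-1\|_p\ge\max\{c(g_x):g_x\ne1\}$. Now let $(g,h)\in F$ with $h\neq1$, and let $v\in\C^d$ be a unit vector. Then $\Theta(g,h)(\xi_{x_0}\otimes v)$ is within $\eps''$ of a unit vector orthogonal to $\xi_{x_0}\otimes v$. So $\|\Theta(g,h)-1\|_p\ge1$ once $\eps''$ is small. Neither lower bound depends on $F$ or $\eps$.
\end{proof}

\section{Applications of Proposition \ref{P:construction} and its Converse}\label{S:apps}

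Theorem \ref{T:criterion}\eqref{I:suff} is the case $\Omega=H$ of Proposition \ref{P:construction}. Theorem \ref{T:MF} follows from the proposition and Lemma \ref{L:amplify}.

\subsection{Proof of Corollary \ref{C:reduced}: Reduced $C^*$--algebras}
The argument combines Fell absorption with exactness, a standard technique for strong convergence; compare \cite{GKM}.

Put $W=G\wr_\Omega H$ and $N=\bigoplus_\Omega G$, and write $\bar w$ for the image of $w\in W$ in $H$. Amenable groups are MF by Tikuisis, White and Winter \cite{TWW}, and $H$ is MF because it embeds in the unitary group of $C^*_r(H)$. By Theorem \ref{T:MF} and Lemma \ref{L:amplify}, $W$ is $\infty$--regular. So it has an asymptotic representation $(\Theta_n)$ for which some state on $\calQ_\infty$ vanishes on all $\Theta(w)$ with $w\ne1$. Thus $\Theta$ weakly contains the regular representation $\lambda_W$.

It follows that $w\mapsto\Theta(w)\otimes\lambda_H(\bar w)$ weakly contains $\lambda_W$. This representation is induced from the amenable subgroup $N$, so it is also weakly contained in $\lambda_W$. For $a\in\C[W]$, exactness of $C^*_r(H)$ now gives
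\[\lim\nolimits_\uf\Big\|\sum_wa_w\,\Theta_n(w)\otimes\lambda_H(\bar w)\Big\|=\Big\|\sum_wa_w\,\Theta(w)\otimes\lambda_H(\bar w)\Big\|_{\min}=\|\lambda_W(a)\|.\]
Hence $C^*_r(W)$ embeds in an ultraproduct of the MF algebras $M_{k_n}(\C)\otimes C^*_r(H)$. By a diagonal argument it is MF.\qed

\subsection{Proof of Theorem \ref{T:criterion}\eqref{I:nec}: Regularity is necessary}
The idea is that \eqref{E:positive} forces each lamp to be a function of the others. Since a lamp commutes with the others, it must then nearly commute with its own copy of $G$.

\begin{lem}\label{L:determined}
Let $h\mapsto U_h$ be a unitary representation of $H$ in a $C^*$--algebra that satisfies \eqref{E:positive}. Let $u$ be a unitary whose conjugates $u_h=U_huU_h^*$ commute. Then $u$ belongs to the $C^*$--algebra generated by the $u_h$ with $h\ne1$.
\end{lem}

\begin{proof}
Let $\Sigma\subseteq\T^H$ be the joint spectrum of the $u_h$. It is invariant under the shift $(hy)(x)=y(h^{-1}x)$. Suppose that some $y\in\Sigma$ is moved by every $h\in F$. Then there is a non-zero positive $\chi\in C(\Sigma)$ with $\chi U_h\chi=0$ for all $h\in F$. Multiplying \eqref{E:positive} by $\chi$ on both sides gives $\chi^2\le0$, which is absurd. So the stabilizer of every point of $\Sigma$ meets $F$.

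If the lemma fails, the Stone--Weierstrass theorem gives $y,y'\in\Sigma$ that differ exactly at the coordinate $1$. Let $K,K'$ be their stabilizers. We claim that $K$ and $K'$ generate their free product.

If not, take a shortest relation $k_m\cdots k_1=1$ with letters alternately in $K\setminus\{1\}$ and $K'\setminus\{1\}$. Its length is even, since otherwise a cyclic permutation would shorten it. By symmetry assume that $k_1\in K$. Minimality also shows that $x_j=k_j\cdots k_1\ne1$ for $0<j<m$. Hence
\[y(1)=y(x_1)=y'(x_1)=y'(x_2)=y(x_2)=\dots=y'(x_m)=y'(1),\]
a contradiction. This proves the claim.

Choose non-trivial $k\in K$ and $k'\in K'$. In the free product, the subgroups $(kk')^jK(kk')^{-j}$, $j\ge0$, have pairwise trivial intersections. Each is the stabilizer of a point of $\Sigma$, so each meets the finite set $F\subseteq H\setminus\{1\}$. This is impossible.
\end{proof}

We need a version that tolerates errors.

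\begin{lem}\label{L:uniform}
Given $F$, $(f_h)$ and $\eta>0$, there are a finite set $E\subseteq H\setminus\{1\}$, a $*$--polynomial $\Psi$ and a constant $C$ with the following property. Let $u$ and $U_h$, $h\in H$, be unitary matrices such that $U_1=1$ and \eqref{E:positive} holds. Put $u_h=U_huU_h^*$. Then
\[u=\Psi\big((u_h)_{h\in E}\big)+J+R,\]
where $\|R\|_\infty\le\eta$ and, for every unitarily invariant norm $\nu$,
\[\nu(J)\le C\max_{g,h\in E}\big\{\nu(U_gU_h-U_{gh}),\ \nu([u_h,u])\big\}.\]
\end{lem}

\begin{proof}
Let $\mathcal A$ be the universal $C^*$--algebra generated by unitaries $u$ and $U_h$, subject only to $U_1=1$ and \eqref{E:positive}. Let $\mathcal I$ be the algebraic ideal generated by the elements $U_gU_h-U_{gh}$ and $[u_h,u]$, for $g,h\ne1$. Lemma \ref{L:determined} applies in $\mathcal A/\overline{\mathcal I}$. So in $\mathcal A$ we can write $u=\Psi+J+R$, where $\Psi$ is a $*$--polynomial in the $u_h$ with $h\neq1$, $J\in\mathcal I$, and $\|R\|\le\eta$. The element $J$ is a finite sum of terms $arb$, with $r$ a generator of $\mathcal I$ and $a,b\in\mathcal A$. Now apply the $*$--homomorphism on $\mathcal A$ defined by the given matrices.
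\end{proof}

For $p=\infty$, Theorem \ref{T:criterion}\eqref{I:nec} follows from Lemma \ref{L:amplify}. For finite $p$ it follows from the next proposition.

\begin{prop}\label{P:necessary}
Let $p<\infty$ and suppose that $H$ is not $p$--regular. For every asymptotic representation $\varphi$ of $G\wr H$, the group $\varphi(G')$ is torsion-free abelian.
\end{prop}

\begin{proof}
{\it Step 1:} The errors.

Apply Lemma \ref{L:positive} to $U_h=\varphi_n(h)$, and then Lemma \ref{L:uniform} with $\eta=1/12$. Fix $a,b\in G$ and put $A=\varphi_n(a)$, $B=\varphi_n(b)$. Let $\eps_n$ be the largest $p$--norm of the matrices
\[U_gU_h-U_{gh},\qquad[U_hZU_h^*,Z'],\qquad\text{for }g,h\in E\text{ and }Z,Z'\in\{A,B\}.\]
Then $\lim_\uf\eps_n=0$. We consider only those $n$ for which \eqref{E:positive} holds and $\eps_n\le1$.

Fix $r\le k_n$ and use the unitarily invariant norm $\nu=\frac1r(s_1+\dots+s_r)$. It satisfies $s_r\le\nu\le\|\cdot\|_\infty$. By H\"older's inequality, each of the matrices above has $\nu$--norm at most $\delta=\eps_nr^{-1/p}$. The constants $C_i$ below do not depend on $n$, $r$ or $t$.

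\medskip
{\it Step 2:} Commutators of powers grow.

For an integer $t\ge1$ put $X=A^t$, $Y=B^t$ and $v=v_t=[X,Y]$. Let $u\in\{X,Y\}$ and $h\in E$. The commutators of $u_h$ with $X$ and $Y$ have $\nu$--norm at most $t^2\delta$, so $\nu([u_h,v])\le4t^2\delta$. With $R$ as in Lemma \ref{L:uniform}, it follows that
\[\nu\big([u,W]-[R,W]\big)\le C_1t^2\delta\qquad\text{for }W\in\{X,Y,v\}.\]
Taking $W=v$ bounds $[X,v]$ and $[Y,v]$. Taking $u=X$ and $W=Y$ shows that $v$ is within $C_1t^2\delta$, in the norm $\nu$, of a matrix of operator norm at most $2\eta$. Therefore
\[\nu([X,v]),\ \nu([Y,v]),\ \nu(v^2)\ \le\ 2\eta\,\nu(v)+2C_1t^2\delta .\]
The Leibniz rule gives
\begin{align*}
v_{2t}&=XYv+XvY+YvX+vYX\\
&=4vYX+2v^2+X[Y,v]+[Y,v]X+2[X,v]Y .
\end{align*}
Since $12\eta=1$, we obtain $\nu(v_{2t})\ge3\nu(v_t)-C_2t^2\delta$.

\medskip
{\it Step 3:} The singular values of $[A,B]$.

We always have $\nu(v_t)\le2$. Iterating Step 2 along $t=1,2,\dots,2^{j-1}$ gives
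\[\nu(v_1)\le3^{-j}\big(2+C_24^j\delta\big)\qquad\text{for all }j\ge0.\]
If $\delta=0$, then $v_1=0$. Otherwise take the least $j$ with $4^j\delta\ge1$. As $\log_43>3/4$, this yields $\nu(v_1)\le C_3\delta^{3/4}$. Thus $s_r([A,B])\le C_3(\eps_nr^{-1/p})^{3/4}$ for every $r$, and
\[\|[A,B]\|_{2p}^{2p}\le C_3^{2p}\,\eps_n^{3p/2}\sum_{r\ge1}r^{-3/2}.\]
The right-hand side tends to zero along $\uf$.

So $[\varphi(a),\varphi(b)]$ lies in the ideal $\mathcal J=I_{2p}/I_p$ of $\calQ_p$ for all $a,b\in G$, and hence $\varphi(G')\subseteq1+\mathcal J$. H\"older's inequality gives $\mathcal J^2=0$. The group $1+\mathcal J$ is therefore isomorphic to the additive group of a complex vector space.
\end{proof}

The last assertion of Theorem \ref{T:criterion} follows by taking $G$ to be a finite non-abelian group.

\section{A Solvable Acting Group}\label{S:counter}

\subsection{The group}
We define $H$ by its matrix models. As with the models of $\mathrm{BS}(2,3)$ in \cite{DGLT}, we use a diagonal matrix two of whose powers are conjugate. Here the errors need to be small even in the trace norm.

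Put $\rho=2/5$. For $k\ge1$, let $\alpha$ be an integer multiple of $\frac12(\rho^{-k}-1)^{-1}$ nearest to $1/2$. Put $\omega_j=\exp(2\pi i\rho^{-j}\alpha)$ for $0\le j<k$, and read the indices modulo $k$. Then
\begin{equation}\label{E:omega}
\omega_j^5=\omega_{j+1}^2\quad\text{for all }j\in\Z/k,\qquad\omega_0=-1+O(\rho^k).
\end{equation}
On $V_k=\bigotimes_{j\in\Z/k}\C^2$ define $X=\bigotimes_j\diag(1,\omega_j)$. Let $Y$ exchange the two basis vectors of the factor $0$. Let $T$ be the cyclic shift of the factors, with $T(\bigotimes_jA_j)T^{-1}=\bigotimes_jA_{j+1}$. Then
\[TX^2T^{-1}=X^5,\qquad\|YXY^{-1}+X\|_\infty=O(\rho^k).\]

Now take $k$ copies of $V_k$, indexed by $\Z/k$, which we call blocks. On their direct sum, let $s$ permute the blocks cyclically and let $t$ act as $T$ on every block. Let $x$ and $y$ act as $X$ and $Y$ on block $0$, and trivially on the other blocks. For a word $w$ in $s,t,x,y$, write $w^{(k)}$ for the resulting matrix. Define $H$ to be the free group on $s,t,x,y$ modulo the words with $\lim_\uf\|w^{(k)}-1\|_\infty=0$.

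All these matrices are monomial. Their permutation parts lie in a metabelian group, namely the abelian group of bit flips extended by the commuting shifts $s$ and $t$. So $H$ is solvable of derived length at most three.

\begin{lem}\label{L:model}
If $w$ is trivial in $H$, then $\|w^{(k)}-1\|_\infty=O(\rho^k)$ for most $k$. Consequently $H$ is $p$--approximable for every $1\le p\le\infty$.
\end{lem}

\begin{proof}
All limits and estimates are along $\uf$. We first note that if a fixed Laurent monomial in finitely many $\omega_j$, $j\in\Z$, tends to $1$, then it is $1+O(\rho^k)$. Indeed, by \eqref{E:omega} some fixed positive power of it is a fixed power of $\omega_0^2=1+O(\rho^k)$.

A non-diagonal monomial unitary is at distance at least $1$ from the identity. So $w^{(k)}$ is diagonal for most $k$, and the exponent sums of $s$ and $t$ in $w$ vanish. Hence there is $R$ such that $w^{(k)}$ is trivial outside $2R+1$ blocks, and on each of these is a fixed product of the matrices $T^jX^{\pm1}T^{-j}$ and $T^jYT^{-j}$ with $|j|\le R$. On such a block it has the form
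\[D\otimes\bigotimes_{R<l<k-R}\diag(1,\beta_l),\qquad\beta_l=\prod_{|j|\le R}\omega_{l+j}^{m_j}.\]
Here the integers $m_j$ are fixed, and $D$ is a diagonal matrix on the factors $-R,\dots,R$ whose entries are fixed Laurent monomials in the $\omega_j$.

The entries of $D$ are entries of $w^{(k)}$, and the $\beta_l$ are ratios of entries. So they all tend to $1$ uniformly. By the first paragraph, $\|D-1\|_\infty=O(\rho^k)$ and $\beta_{k-R-1}=\beta_{-R-1}=1+O(\rho^k)$.

Write $\beta_l=e^{i\gamma_l}$ with $|\gamma_l|<1/2$. The relation $\beta_l^5=\beta_{l+1}^2$ forces $\gamma_l=\rho\gamma_{l+1}$ for $R<l<k-R-1$. Thus $\sum_l|\gamma_l|=O(\rho^k)$, which proves the first claim.

The total dimension is $k2^k$, so $\|w^{(k)}-1\|_1=O(k(4/5)^k)$ tends to zero. Words that are non-trivial in $H$ stay away from $1$ in the operator norm, by definition. Since $\|\cdot\|_\infty\le\|\cdot\|_p\le\|\cdot\|_1$, the second claim follows.
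\end{proof}

In $H$, put $x_i=s^ixs^{-i}$, $y_i=s^iys^{-i}$ and $z_i=y_ix_iy_i^{-1}x_i^{-1}$. The matrices of $z_i$ are asymptotic to $-1$ on block $i$ and are trivial elsewhere. So the $z_i$ form a basis of an elementary abelian $2$--group, and they commute with $t$ and with all $x_l$ and $y_l$. Moreover,
\begin{equation}\label{E:relations}
x_ix_l=x_lx_i,\qquad y_ix_l=x_ly_i\ \ (i\ne l),\qquad y_ix_i=z_ix_iy_i,\qquad tx_i^2t^{-1}=x_i^5 .
\end{equation}

\subsection{A lower bound on dimension}
The next lemma belongs with the bounds for almost commuting qubits in \cite{CRSV,Slo}. Our operators need not have finite order, and we assume no relations among the $Y_a$, so we give a proof. Its first step is Connes' averaging over spectral projections \cite{Connes}.

\begin{lem}\label{L:qubits}
Let $X_1,\dots,X_N,Y_1,\dots,Y_N\in\calU(d)$ and $\eta\le(8N^2)^{-4}$. Suppose that
\[\hs{[X_a,X_b]}\le\eta,\quad\hs{[Y_a,X_b]}\le\eta\quad(b<a),\qquad\hs{Y_aX_a+X_aY_a}\le\eta\quad(\text{all }a).\]
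Then $d\ge2^{N-3}$.
\end{lem}

\begin{proof}
In this proof $\|\cdot\|$ means $\hs{\cdot}$.

\medskip
{\it Step 1:} Passing to involutions.

Let $\chi\colon\T\to\{\pm1\}$ equal $1$ exactly on a uniformly random half-open semicircle. Then $\chi$ is odd, and $\mathbb E|\chi(\lambda)-\chi(\mu)|^2\le2|\lambda-\mu|$. For unitaries $V,W$ with spectral projections $P_\lambda,Q_\mu$, we average this against the probability weights $\tr(P_\lambda Q_\mu)$ and get
\[\mathbb E\|\chi(V)-\chi(W)\|^2\le2\|V-W\|.\]

Put $Z_a=\chi_a(X_a)$, with independent $\chi_a$. Apply the inequality to $\pm X_b$ and its conjugates. This shows that $\|[Y_a,Z_b]\|^2$ and $\|[X_a,Z_b]\|^2$, for $b<a$, and also $\|Y_aZ_a+Z_aY_a\|^2$, have mean at most $2\eta$. A second application gives $\mathbb E\|[Z_a,Z_b]\|^2\le2\sqrt{2\eta}$. So we can fix the $\chi_a$ such that
\[\gamma:=\sum_{b<a}\|[Z_a,Z_b]\|+\sum_a\gamma_a\le2N^2\eta^{1/4}\le\tfrac14,\]
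where $\gamma_a=\|Y_aZ_a+Z_aY_a\|+\sum_{b<a}\|[Y_a,Z_b]\|$.

Let $E_a^\pm=(1\pm Z_a)/2$. For $e\in\{\pm\}^a$ put $K_e=E_a^{e_a}\cdots E_1^{e_1}$ and $\mu_a(e)=\|K_e\|^2$. For any matrix $Q$ we have $\sum_\pm\|E_b^\pm Q\|^2=\sum_\pm\|QE_b^\pm\|^2=\|Q\|^2$. Hence $\mu_a$ is a probability measure with marginal $\mu_{a-1}$. The same identity and the Leibniz rule give, for every matrix $W$,
\begin{equation}\label{E:leibniz}
\Big(\sum_{e\in\{\pm\}^a}\|[W,K_e]\|^2\Big)^{1/2}\le\sum_{b\le a}\|[W,Z_b]\| .
\end{equation}
This also holds for products over any other interval of indices.

\medskip
{\it Step 2:} The measure $\mu_N$ is almost uniform.

For $e\in\{\pm\}^{a-1}$ we have
\[Y_aK_{(e,+)}-K_{(e,-)}Y_a=\tfrac12(Y_aZ_a+Z_aY_a)K_e+E_a^-[Y_a,K_e].\]
By \eqref{E:leibniz}, $\sum_e\big(\mu_a(e,+)^{1/2}-\mu_a(e,-)^{1/2}\big)^2\le\gamma_a^2$. The Cauchy--Schwarz inequality then gives $\sum_e|\mu_a(e,+)-\mu_a(e,-)|\le2\gamma_a$. Summing over $a$, we see that $\mu_N$ is within $2\gamma$ of the uniform measure in $\ell^1$. Thus
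\begin{equation}\label{E:uniform}
\mu_N(S)\le|S|2^{-N}+\gamma\qquad\text{for all }S\subseteq\{\pm\}^N.
\end{equation}

\medskip
{\it Step 3:} Most of its mass lies on $4d$ points.

Let $e\in\{\pm\}^N$ and abbreviate $E_a=E_a^{e_a}$. Then
\[1-K_e^*=\sum_aE_1\cdots E_{a-1}(1-E_a),\qquad(1-E_a)K_e=-\tfrac{e_a}2\,[Z_a,E_N\cdots E_{a+1}]\,E_a\cdots E_1 .\]
By \eqref{E:leibniz}, it follows that $\sum_e\|K_e-K_e^*K_e\|^2\le\gamma^2$.

If $\mu_N(e)\le1/(4d)$, then $\|K_e\|_\infty\le1/2$, and so $\|K_e-K_e^*K_e\|\ge\|K_e\|/2$. These $e$ therefore have total mass at most $4\gamma^2\le1/4$. There are fewer than $4d$ other $e$. By \eqref{E:uniform}, $3/4\le4d\,2^{-N}+1/4$, as required.
\end{proof}

\begin{prop}\label{P:involutions}
Let $p<\infty$, put $q=\max\{p,2\}$, and let $m\ge3q$ be an integer. For every asymptotic representation $\varphi$ of $H$ in the $p$--norm, the product of any $m$ of the idempotents $(1-\varphi(z_i))/2$, with distinct indices, vanishes in $\calQ_p$.
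\end{prop}

\begin{proof}
{\it Step 1:} Restricting to a corner.

Suppose that such a product $P$ is non-zero. Only the $m$ chosen indices will be used. Take a self-adjoint lift $(Q_n)$ of $P$, and let $P_n$ be the spectral projection of $Q_n$ for $[1/2,\infty)$. Since $\|P_n-Q_n\|_p\le2\|Q_n^2-Q_n\|_p$, the sequence $(P_n)$ also lifts $P$. In particular $P_n\ne0$ for most $n$.

The element $P$ commutes with the images of $x_i,y_i,t$, and $\varphi(z_i)P=-P$. Compress $\varphi_n(x_i),\varphi_n(y_i),\varphi_n(t)$ to the range of $P_n$. Each compression $W$ has $\lim_\uf\|W^*W-1\|_p=0$, so by polar decomposition it is close to a unitary in the $p$--norm.

By \eqref{E:relations}, for every $\eps>0$ we therefore find $d\ge1$ and $X_i,Y_i,T\in\calU(d)$ such that
\[[X_i,X_l],\qquad[Y_i,X_l]\ \ (i\ne l),\qquad Y_iX_i+X_iY_i,\qquad TX_i^2T^{-1}-X_i^5\]
have $p$--norm at most $\eps$. As $q\ge2$ and $q\ge p$, their $\hs{\cdot}$--norms are at most $\delta=\eps d^{-1/q}$.

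\medskip
{\it Step 2:} Producing many anticommuting pairs.

Put $\Delta_j=\max_i\hs{T^jX_i^{2^j}T^{-j}-X_i^{5^j}}$. Then $\Delta_0=0$ and $\Delta_{j+1}\le2\Delta_j+5^j\delta$, so $\Delta_j\le5^j\delta/3$. For $0\le j<k$ let
\[X_{i,j}=X_i^{2^j},\qquad Y_{i,j}=T^{-j}Y_iT^j .\]
Since $5^j$ is odd, $Y_{i,j}X_{l,j}Y_{i,j}^{-1}$ is within $2\Delta_j+5^j\delta\le2\cdot5^j\delta$ of $-X_{l,j}$ if $l=i$, and of $X_{l,j}$ otherwise. Repeated squaring shows that $\hs{[Y_{i,j},X_{l,j'}]}\le2\cdot5^{j'}\delta$ for $j'>j$ and all $l$. The $X_{i,j}$ commute up to $4^k\delta$.

List the pairs $(i,j)$ with $j$ non-increasing. They satisfy the three inequalities of Lemma \ref{L:qubits}, with $N=mk$ and $\eta=5^k\delta$.

\medskip
{\it Step 3:} Choosing $k$.

Let $k\ge1$ be least with $2^{mk-3}>d$. Then $d\ge2^{m(k-1)-3}$. As $m\ge3q$, this gives $\delta\le24\,\eps\,8^{-k}$ and $\eta\le24\,\eps\,(5/8)^k$. If $\eps$ is small enough in terms of $m$ alone, then $\eta\le(8m^2k^2)^{-4}$ whatever the value of $k$. Lemma \ref{L:qubits} now gives $d\ge2^{mk-3}$, a contradiction.
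\end{proof}

\subsection{Proof of Theorem \ref{T:counter}}
Part (i) is Lemma \ref{L:model}. For (ii), let $p<\infty$ and let $\varphi$ be an asymptotic representation of $G\wr H$. We exhibit a non-trivial element of its kernel.

Take $m$ as in Proposition \ref{P:involutions}, and let $Z=\langle z_1,\dots,z_{2m-1}\rangle$. Let $\sgn$ be the character of $Z$ sending each $z_i$ to $-1$. With $P_i=(1-\varphi(z_i))/2$, every $W\in\calQ_p$ satisfies
\[W-\varphi(z_i)W\varphi(z_i)^{-1}=2P_iW(1-P_i)+2(1-P_i)WP_i .\]
Compose these $2m-1$ operations. Each resulting term has at least $m$ of the $P_i$ on one side of $W$, and so vanishes. Therefore
\[\sum_{z\in Z}\sgn(z)\,\varphi(z)W\varphi(z)^{-1}=0\qquad\text{for all }W\in\calQ_p.\]

Take $g\in G\setminus\{1\}$, write $g_z=zgz^{-1}$, and put $W=\varphi(g)^j$. We get
\[\sum_{\sgn(z)=1}\varphi(g_z)^j=\sum_{\sgn(z)=-1}\varphi(g_z)^j\qquad\text{for all }j\ge1.\]
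The $\varphi(g_z)$ commute, and the two sums have the same number of terms. By Newton's identities, the two families have the same product. So $\varphi$ kills $\prod_{z\in Z}g_z^{\sgn(z)}$, which is non-trivial in $G\wr H$. This proves (ii).

By Theorem \ref{T:criterion}\eqref{I:suff}, $H$ is not $p$--regular for finite $p$. Hence it is not metabelian, and its derived length is exactly three. The last assertion of the theorem follows from (i), (ii) and Theorem \ref{T:MF}.\qed

\begin{remark}\label{R:nonLEF}
Smaller matrices give a group that is $p$--regular for all $p$ but not LEF. On $\C^{\Z/k}\oplus\C$ let $x=\diag(\omega_j)\oplus1$. Let $t$ be the cyclic shift of the first summand with $tx^2t^{-1}=x^5$, and let $y$ exchange the basis vector $0$ with the extra one. Define $L$ from these matrices in the same way as $H$.

A word that is trivial in $L$ gives, for most $k$, a diagonal matrix whose entries are numbers $\beta_l$ as in Lemma \ref{L:model} and boundedly many fixed monomials. By the proof of that lemma, it is $1+O(\rho^k)$. The dimension is now only $k+1$. So the tensor powers in Lemma \ref{L:amplify} have errors tending to zero in every Schatten norm, and $L$ is $p$--regular.

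In $L$, the element $y$ commutes with $x^2$ but not with $x$. This cannot happen in a finite group in which $x^2$ is conjugate to $x^5$, since $x$ then has odd order. So $L$ is not LEF.
\end{remark}

\end{document}
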